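# Strong instability of standing waves beyond the scaling condition for NLS with attractive inverse-power and delta potentials

Claude

*Autonomous unpublished manuscript*

## 1. Introduction and results

We study
$$i\partial_tu=-\Delta u-Wu-|u|^{p-1}u\quad\text{on }\mathbb R^N,\qquad p_*:=1+\tfrac4N<p<p^*:=1+\tfrac4{(N-2)_+},\tag{1.1}$$
where $\gamma>0$ and one of the following holds:

- **(P)** $W=\gamma|x|^{-\alpha}$ with $0<\alpha<\min\{2,N\}$.
- **(D)** $N=1$ and $W=\gamma\delta_0$. In this case we put $\alpha=1$.

Let $\beta=N(p-1)/2$, $v^\lambda(x)=\lambda^{N/2}v(\lambda x)$, and $\Sigma=\{v\in H^1:|x|v\in L^2\}$. Define
$$T(v)=\|\nabla v\|_2^2,\quad M(v)=\|v\|_2^2,\quad G(v)=\int W|v|^2,\quad P(v)=\|v\|_{p+1}^{p+1},$$
$$E=\tfrac12T-\tfrac12G-\tfrac1{p+1}P,\qquad S_\omega=E+\tfrac\omega2M,\qquad Q=T-\tfrac\alpha2G-\tfrac\beta{p+1}P.$$
Let $-\omega_0<0$ be the lowest eigenvalue of $-\Delta-W$. For $\omega>\omega_0$, let $\phi_\omega$ be the positive ground state of $S_\omega$, and put
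$$m(\omega)=M(\phi_\omega),\qquad D(\omega)=\partial_\lambda^2S_\omega(\phi_\omega^\lambda)|_{\lambda=1}.$$
The standing wave $e^{i\omega t}\phi_\omega$ is *strongly unstable* if every $H^1$-neighbourhood of $\phi_\omega$ contains data whose solution blows up in finite time.

### Previous results

Fukaya and Ohta [FO] proved strong instability when $D(\omega)\le0$, in both cases. This improved the condition $E(\phi_\omega)>0$ of Ohta and Yamaguchi [OY] for (D). Dinh [Di] obtained a related dichotomy with the same blow-up set as [FO].

Orbital stability is governed by a different quantity. In case (P), Fukaya [F] proved uniqueness and nondegeneracy of $\phi_\omega$. By [GSS], the wave is therefore orbitally stable if $m'(\omega)>0$ and orbitally unstable if $m'(\omega)<0$.

In case (D), $m'$ changes sign exactly once, at an explicitly characterized frequency $\omega_c$. The wave is stable for $\omega<\omega_c$ and orbitally unstable for $\omega\ge\omega_c$ [FOO, O]. The condition $D\le0$ holds only on a strictly smaller half-line [OY, §4].

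Whether the unstable waves with $D(\omega)>0$ are strongly unstable is posed as an open problem in [FO]. To my knowledge, no such wave was known to be strongly unstable.

### New results

The first theorem strictly improves the main theorem of [FO] for every admissible choice of parameters.

**Theorem 1.** *In case (P) there is $\varepsilon_0=\varepsilon_0(N,p,\alpha)>0$ such that $e^{i\omega t}\phi_\omega$ is strongly unstable whenever*
$$D(\omega)\le\varepsilon_0\|\nabla\phi_\omega\|_2^2.$$
*This includes a nonempty open set of frequencies on which $D(\omega)>0$.*

The second gives the optimal range of frequencies, including the degenerate endpoint, in three regimes.

**Theorem 2.** *There are $p_1(N,\alpha)>p_*$ and $\alpha_1(p)<1$ with the following property. Assume one of:*

- *(a) case (P), with any $N$, any $\alpha$, and $p_*<p<p_1(N,\alpha)$;*
- *(b) case (P), with $N=1$, any $p>5$, and $\alpha_1(p)<\alpha<1$;*
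- *(c) case (D), with any $p>5$.*

*Then there is $\omega_c>\omega_0$ such that:*

- *for $\omega_0<\omega<\omega_c$, we have $m'(\omega)>0$ and the standing wave is orbitally stable;*
- *for $\omega\ge\omega_c$, we have $m'(\omega)\le0$ and the standing wave is strongly unstable.*

*Moreover, $D(\omega_c)>0$.*

Part (c) completely answers the question of [FO] for the delta potential. For that potential we also obtain the optimal energy criterion for blow-up.

**Theorem 3.** *In case (D), every solution with $u_0\in\Sigma$ and $E(u_0)<E(\phi_{\omega_c})$ blows up in finite time. So does the solution with $u_0=\mu\phi_\omega$, for every $\omega\ge\omega_c$ and every $\mu>1$.*

The energy level cannot be raised, since $e^{i\omega_ct}\phi_{\omega_c}$ is global.

The constants $\varepsilon_0,p_1,\alpha_1$ come from compactness arguments and are not explicit. I do not prove the dichotomy of Theorem 2 for the remaining parameters in (P).

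### Method

The usual virial identity is generated by dilations. We replace the dilation generator by a skew-adjoint operator that moves $\phi_\omega$ along the mass-normalized branch of ground states. This direction is classical in the theory of orbital instability [SS, GSS], where it is used only near $\phi_\omega$. Blow-up requires an inequality on a whole invariant set. We obtain one through a rank-two correction of the dilation generator (§§3–5), and, for $N=1$, through an adapted virial weight (§6).

## 2. Preliminaries

Write $(v,w)=\int v\bar w$, $\langle v,w\rangle=\operatorname{Re}(v,w)$, $\|\cdot\|=\|\cdot\|_{H^1}$ and $\Lambda=x\cdot\nabla+N/2$. We abbreviate $\phi=\phi_\omega$, $S=S_\omega$, $m=m(\omega)$. For any functional $F$ we put
$$\delta F(v)=F(v)-F(\phi).$$

Equation (1.1) is locally well posed in $H^1$ and conserves $E$ and $M$. It preserves radial symmetry and the space $\Sigma$. For data in $\Sigma$, we have $\frac{d^2}{dt^2}\|xu\|_2^2=8Q(u)$. See [FO, LFF].

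We use the following facts from [FO, §2] and [F] in case (P), and from [FOO, LFF] in case (D). They hold for all $1<p<p^*$.

**(G1)** The ground states are exactly the functions $e^{i\theta}\phi$. The function $\phi$ is positive, continuous, radial and decreasing. Both $\phi$ and $\nabla\phi$ decay exponentially.

**(G2)** The function $\phi$ minimizes $(T+\omega M-G)(v)/\|v\|_{p+1}^2$, and the minimum is $P(\phi)^{(p-1)/(p+1)}$. Every minimizing sequence with $P(v_n)\to P(\phi)$ has a subsequence converging in $H^1$ to a ground state. This is the Nehari characterization in homogeneous form.

**(G3)** The operator $L=-\Delta+\omega-W-p\phi^{p-1}$ has trivial kernel.

By (G2), $\delta P(v)=0$ implies $\delta S(v)\ge0$. Hence the open sets
$$\mathcal O^\pm=\{v:\ \delta S(v)<0,\ \pm\delta P(v)>0\}$$
are invariant under the flow. The set $\mathcal O^-$ is bounded in $H^1$, and $\mu\phi\in\mathcal O^+$ for all $\mu>1$.

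By (G2), $L\ge0$ on the real hyperplane $\{\langle\phi^p,z\rangle=0\}$. Since $L\phi=-(p-1)\phi^p$, a null vector of the form on this hyperplane would lie in $\ker L$. So $L$ is positive definite there. In particular,
$$\text{the form of $L$ is not nonpositive on any two-dimensional real subspace.}\tag{2.1}$$

The Hessian $S''(\phi)$ acts as $L$ on real parts. On imaginary parts it acts as $-\Delta+\omega-W-\phi^{p-1}\ge0$, whose kernel is $\mathbb R\phi$.

The implicit function theorem shows that $\omega\mapsto\phi_\omega$ is $C^1$. The derivative $\eta=\partial_\omega\phi_\omega$ satisfies
$$L\eta=-\phi,\qquad \langle\phi,\eta\rangle=\tfrac12m',\qquad\langle\phi^p,\eta\rangle=\tfrac m{p-1}.$$

We will use the following elementary observation several times.

**(C)** Let a quadratic form $q$ be the square of an equivalent Hilbert norm on $H^1$ minus a weakly continuous form. If $z_n\rightharpoonup z$, $\limsup q(z_n)\le0$ and $q(z)\ge0$, then $z_n\to z$ strongly and $q(z)=0$.

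The radial equation and (G1) give $\Lambda\phi\in H^1$. Differentiating the equation satisfied by $\phi^\lambda$ gives
$$L\Lambda\phi=-2\omega\phi+(2-\alpha)W\phi-(\beta-2)\phi^p.\tag{2.2}$$
At $\phi$ we have $T+\omega M=G+P$ and $Q=0$. Thus $T+\omega M\le CT$, and
$$D=\langle L\Lambda\phi,\Lambda\phi\rangle=(2-\alpha)T-\tfrac{\beta(\beta-\alpha)}{p+1}P=\tfrac{\alpha(\beta-\alpha)}2G-(\beta-2)T.\tag{2.3}$$
The standard bound $G(v)\le\epsilon\|v\|^2+C_\epsilon\|v\|_{p+1}^2$ also yields
$$\|\phi\|^2\le C\big(P(\phi)+P(\phi)^{2/(p+1)}\big).\tag{2.4}$$

**Lemma 4.** *As $\omega\downarrow\omega_0$, we have $\|\phi\|\to0$ and $D/T(\phi)\to2-\alpha$. As $\omega\to\infty$, we have $D/T(\phi)\to2-\beta$. If $D\le0$, then $m'<0$.*

The last assertion is [F, Proposition 5.5] in case (P).

*Proof.* Testing (G2) with the lowest eigenfunction of $-\Delta-W$ gives $P(\phi)\to0$ as $\omega\downarrow\omega_0$. So $\|\phi\|\to0$ by (2.4). Since $\beta>2$, the Gagliardo–Nirenberg inequality gives $P/T\le C\|\phi\|^{p-1}\to0$.

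As $\omega\to\infty$, the bounds $G\le CT^{\alpha/2}M^{1-\alpha/2}$ and $\omega M\le CT$ give $G/T\to0$. Both limits now follow from (2.3).

By (2.2), $\Lambda\phi$ and $\eta$ are linearly independent. Also $\langle L\eta,\Lambda\phi\rangle=0$ and $\langle L\eta,\eta\rangle=-m'/2$. So $D\le0$ together with $m'\ge0$ would contradict (2.1). ∎

**Normalization.** Scaling reduces the frequency to $1$ and replaces $\gamma$ by $\gamma\omega^{\alpha/2-1}$. It preserves $D/T$, $\omega m'/m$ and strong instability. *From here through §6 we take $\omega=1$.* Then $0<\gamma<\gamma_0$, where $\gamma_0$ is the coupling for which $\omega_0=1$.

Define
$$b=-m'/m,\qquad\psi=2\eta+b\phi,\qquad\xi=\Lambda\phi-\psi,\qquad c=\beta-2-(p-1)b.$$
Both $\psi$ and $\xi$ are orthogonal to $\phi$, and
$$L\psi=-2\phi-(p-1)b\phi^p,\qquad L\xi=(2-\alpha)W\phi-c\phi^p.\tag{2.5}$$
Pairing the second identity with $\eta$ gives
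$$cm=(p-1)(2-\alpha)\langle W\phi,\eta\rangle.\tag{2.6}$$
If $b\ge0$, then
$$\langle\phi^p,\psi\rangle=\tfrac{2m}{p-1}+bP(\phi)>0,\qquad\langle L\psi,\psi\rangle=-(p-1)b\langle\phi^p,\psi\rangle\le0.\tag{2.7}$$

## 3. A rank-two correction of the virial identity

In §§3–5 we are in case (P). Define
$$Bv=\frac{(v,\phi)\xi-(v,\xi)\phi}{m},\qquad\Gamma(v)=\langle S'(v),Bv\rangle=\langle E'(v),Bv\rangle.$$
The operator $B$ is complex linear and skew-adjoint, and $B\phi=\xi$. The functional $\Gamma$ is invariant under phase rotations.

**Lemma 5.** *Let $u_0\in\Sigma\cap\mathcal O^+$ and $\theta\in\mathbb R$. If $Q-\theta\Gamma\le2\delta S$ along the solution, then the solution blows up in finite time.*

*Proof.* Since $iu_t=E'(u)$ in $H^{-1}$ and $\phi,\xi\in H^1$, we have $\frac d{dt}\langle iu,Bu\rangle=2\Gamma(u)$. With $I(t)=\|xu(t)\|_2^2$, it follows that
$$\frac d{dt}\big(I'-4\theta\langle iu,Bu\rangle\big)\le16\,\delta S(u_0)<0.$$
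By conservation of mass, $\langle iu,Bu\rangle$ is bounded. A global solution would therefore satisfy $I'\to-\infty$, contradicting $I\ge0$. ∎

Put
$$R=\tfrac c{p+1}P-\big(1-\tfrac\alpha2\big)G,\qquad J=\delta R+\Gamma.$$
The definitions give $Q=2S-M-\frac{(p-1)b}{p+1}P-R$. Since $Q(\phi)=0$,
$$Q-\Gamma=2\delta S-\delta M-\tfrac{(p-1)b}{p+1}\delta P-J.\tag{3.1}$$

The purpose of $\Gamma$ is to cancel the linear part of $\delta R$. Let $f(z)=|z|^{p-1}z$ and $\mathcal N(w)=f(\phi+w)-f(\phi)-f'(\phi)w$, with derivatives taken over $\mathbb R$. By (2.5), $R'(\phi)=-L\xi$. Together with $S'(\phi+w)=S''(\phi)w-\mathcal N(w)$, this gives
$$J(\phi+w)=\big[\delta R(\phi+w)-\langle R'(\phi),w\rangle\big]-\langle\mathcal N(w),\xi\rangle+\langle S'(\phi+w),Bw\rangle.\tag{3.2}$$

We need bounds that are uniform down to $\gamma=0$. For $\gamma=0$, let $\phi$ be the unique positive radial ground state. Then $L$ is invertible on radial functions [K, W2].

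Bounded sequences of radially decreasing $H^1$ functions are compact in $L^r$ for $2<r<p^*+1$. So (G2) and uniqueness show that $(\gamma,p)\mapsto\phi\in H^1$ is continuous on $[0,\gamma_0)\times[p_*,p^*)$. Consequently $L^{-1}:H^{-1}_{\rm rad}\to H^1_{\rm rad}$, $\eta$ and $b$ are continuous there as well.

**Lemma 6.** *Let $(\gamma,p)$ range over a compact subset of $[0,\gamma_0)\times[p_*,p^*)$, with $\gamma>0$. Then, uniformly,*
$$|c|+\|\xi\|\le C\gamma,\qquad|\xi\,\mathcal N(w)|\le C\gamma\big(|w|^2+|w|^{\max\{p,2\}}\big),\tag{3.3}$$
$$|\Gamma(v)|\le C\gamma\big(\|v\|+P(v)^{p/(p+1)}\big)\quad\text{if }M(v)\le2m,\tag{3.4}$$
$$|J(\phi+w)|\le C_r\gamma\|w\|^2\quad\text{if }\|w\|\le r.\tag{3.5}$$

*Proof.* The first bound follows from (2.6) and (2.5). It implies $\|Bv\|\le C\gamma\|v\|_2$, and hence (3.4).

We have $|x|^{-\alpha}\in L^q+L^\infty$ for some $q>\max\{1,N/2\}$. Elliptic regularity therefore bounds $\phi$ and $\xi/\gamma$ uniformly in $L^\infty$. By monotonicity and compactness, $\phi$ tends to zero uniformly at infinity and is uniformly bounded below on each ball.

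Fix $\sigma$ with $\max\{0,2-p_*\}<\sigma<1$. Outside a sufficiently large fixed ball, the potential of $L$ is positive, $|L\xi|\le C\gamma\phi$, and
$$L\phi^\sigma\ge\big[(1-\sigma)(1-W)-p\phi^{p-1}\big]\phi^\sigma\ge\tfrac{1-\sigma}2\phi^\sigma.$$
The maximum principle gives $|\xi|\le C\gamma\phi^\sigma$ outside the ball. Inside the ball this follows from the bounds above.

For $p\le2$ we have $|\mathcal N(w)|\le C\phi^{p-2}|w|^2$. For $p>2$ we have $|\mathcal N(w)|\le C(\phi^{p-2}|w|^2+|w|^p)$. This proves (3.3), and (3.5) then follows from (3.2). ∎

We also record that
$$\|v\|^2\le C(1+P(v))\quad\text{if }\delta S(v)\le0\text{ and }M(v)\le2m.\tag{3.6}$$

## 4. Proof of Theorem 1

The case $D\le0$ is the theorem of [FO]. By Lemma 4, for small $\varepsilon_1>0$ the set
$$\mathcal K=\{\gamma:\ 0\le D\le\varepsilon_1T(\phi)\}$$
is compact in $(0,\gamma_0)$, and $b>0$ on it. All constants below are uniform for $\gamma\in\mathcal K$.

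Let $v\in\mathcal O^+$ satisfy $\delta M(v)=0$, and put $a=\delta P(v)>0$.

**Step 1. There are $C_1,\kappa_1>0$ such that**
$$Q(v)\le2\delta S(v)+C_1Da-\kappa_1a\min\{a,1\}.\tag{4.1}$$

This is a quantitative version of the key lemma of [FO], and it starts from the same rescaling. Write $v=w^\lambda$ with $P(w)=P(\phi)$. Then $\lambda>1$ and $a=(\lambda^\beta-1)P(\phi)$. By (G2), $\delta T(w)\ge\delta G(w)$. With $e(\lambda)=\delta S(\phi^\lambda)$, we obtain
$$0>2\delta S(v)=2e+\lambda^2\delta T(w)-\lambda^\alpha\delta G(w)\ge2e+(\lambda^2-\lambda^\alpha)\delta G(w).$$
Hence
$$Q(v)-2\delta S(v)=\lambda e'-2e+\big(1-\tfrac\alpha2\big)\lambda^\alpha\delta G(w)\le\lambda e'-2e-\frac{(2-\alpha)e}{\lambda^{2-\alpha}-1}.$$
Set $t=\lambda^{2-\alpha}$ and $e(\lambda)=\lambda^\alpha F(t)$. The right-hand side equals
$$(2-\alpha)\lambda^2\Big(F'(t)-\frac{F(t)}{t-1}\Big)=\frac{(2-\alpha)\lambda^2}{t-1}\int_1^t(r-1)F''(r)\,dr.\tag{4.2}$$
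With $k=\frac{\beta-\alpha}{2-\alpha}>1$ and $l=\frac\alpha{2-\alpha}$, we have
$$F(t)=\tfrac12T(\phi)t-\tfrac12G(\phi)-\tfrac{P(\phi)}{p+1}t^k-E(\phi)t^{-l}.$$
Since $F(1)=F'(1)=0$, we have $F''(1)=D/(2-\alpha)^2$. Eliminating $E(\phi)$ gives
$$F''(r)=\frac D{(2-\alpha)^2}r^{-l-2}-\frac{k(k-1)P(\phi)}{p+1}\big(r^{k-2}-r^{-l-2}\big).$$
The first term contributes to (4.2) at most $CD(\lambda-1)$ for $\lambda\le2$, and at most $CD\lambda^2$ for $\lambda\ge2$. The contribution of the second is negative. Its size is comparable to $(\lambda-1)^2$ for $\lambda\le2$, and to $\lambda^\beta$ for $\lambda\ge2$. This proves (4.1).

**Step 2. If $a\le1$, then $\inf_\theta\|e^{i\theta}v-\phi\|\le Ca$.**

Otherwise there are $\gamma_n\to\gamma\in\mathcal K$ and $v_n$ as above for which this distance exceeds $na_n$. By (3.6), $v_n$ is bounded, so $a_n\to0$. Thus $v_n$ is a minimizing sequence in (G2) for the limiting coupling.

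Choose phases so that $(v_n,\phi_n)\ge0$. Along a subsequence, $w_n=v_n-\phi_n\to0$ and $z_n=w_n/\|w_n\|\rightharpoonup z$.

Since $a_n=o(\|w_n\|)$, we have $\langle\phi^p,z\rangle=0$. The choice of phases gives $\operatorname{Im}z\perp\phi$. The Hessian $S''(\phi)$ is positive definite under these two constraints. On the other hand, $\delta S(v_n)<0$ gives $\limsup\langle S''(\phi)z_n,z_n\rangle\le0$. By (C), $z_n\to z=0$, contradicting $\|z_n\|=1$.

**Step 3. Combining the two virial inequalities.**

For $a\le1$ use Step 2 and (3.5). For $a\ge1$ use (3.4) and (3.6). In both cases $|J(v)|\le C_2a\min\{a,1\}$. Thus (3.1) yields
$$Q(v)-\Gamma(v)\le2\delta S(v)-\kappa_2a+C_2a\min\{a,1\},\tag{4.3}$$
where $\kappa_2=\frac{p-1}{p+1}\min_{\mathcal K}b>0$.

Let $\theta=\kappa_1/(\kappa_1+C_2)$. Adding $1-\theta$ times (4.1) to $\theta$ times (4.3) gives
$$Q(v)-\theta\Gamma(v)\le2\delta S(v)+(C_1D-\theta\kappa_2)a.$$
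Choose $\varepsilon_0\in(0,\varepsilon_1]$ with $C_1\varepsilon_0\max_{\mathcal K}T(\phi)\le\theta\kappa_2$. If $0\le D\le\varepsilon_0T(\phi)$, Lemma 5 shows that all data in $\Sigma\cap\mathcal O^+$ of mass $m$ blow up.

Such data accumulate at $\phi$. Indeed, let
$$v_\tau=\big(m/m(1+2\tau)\big)^{1/2}\phi_{1+2\tau}=\phi+\tau\psi+o(\tau).$$
This function lies in $\Sigma$ and has mass $m$. By (2.7) with $b>0$, it lies in $\mathcal O^+$ for small $\tau>0$.

Finally, Lemma 4 and continuity show that $\{\omega:0<D<\varepsilon_0T(\phi_\omega)\}$ is open and nonempty. ∎

## 5. Slightly supercritical powers

**Proposition 7.** *Fix $N$ and $\alpha$. If $p>p_*$ is sufficiently close to $p_*$, then every ground state with $b\ge0$ is strongly unstable.*

We first show that $b\ge0$ forces the normalized coupling to be small.

**Lemma 8.** *There is $r_*\in(0,\infty]$ such that $\eta>0$ for $|x|<r_*$ and $\eta\le0$ for $|x|\ge r_*$.*

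*Proof.* The continuous radial function $y=\eta/\phi$ satisfies
$$\operatorname{div}(\phi^2\nabla y)=\phi^2\big(1-(p-1)\phi^{p-1}y\big).$$
The right-hand side has integral zero.

Suppose $\eta(0)\le0$. Then the right-hand side is positive near $0$ and has a first zero $r_1>0$. Hence $y'>0$ on $(0,r_1]$. The function $\chi=\eta-y(r_1)\phi$ is negative on $[0,r_1)$ and positive on a maximal interval $(r_1,r_2)$. It satisfies
$$L\chi=\big((\phi/\phi(r_1))^{p-1}-1\big)\phi.$$
So $\chi L\chi\le0$ on both regions. The two restrictions of $\chi$, extended by zero, contradict (2.1). Therefore $\eta(0)>0$.

Since $L\eta=-\phi$, the restriction of $\eta$ to any component of $\{r:\eta(r)>0\}$ is a negative direction for $L$. By (2.1), there is only one such component. ∎

**Lemma 9.** *If $p_n\downarrow p_*$, $\gamma_n\in(0,\gamma_0)$ and $b_n\ge0$, then $\gamma_n\to0$.*

*Proof.* Recall that $m(\omega)\to0$ as $\omega\downarrow\omega_0$. So $m'(1)\le0$ implies that $m'$ vanishes at some frequency at most $1$. Normalizing that frequency does not decrease the coupling. We may therefore assume $b_n=0$.

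Suppose that $\gamma_n\to\gamma\in(0,\gamma_0]$ along a subsequence. By (G2) and (2.4), $\phi_n$ is bounded in $H^1$, and it is radially decreasing. Along a further subsequence, the multiplication operators $W_n$ and $\phi_n^{p_n-1}$ therefore converge in norm to compact operators $H^1\to H^{-1}$.

Put $\hat\phi_n=\phi_n/\|\phi_n\|$ and $\hat\eta_n=\eta_n/\|\eta_n\|$, and pass to weak limits $\hat\phi,\hat\eta$. The equation
$$\hat\phi_n=(1-\Delta)^{-1}(W_n+\phi_n^{p_n-1})\hat\phi_n$$
shows that $\hat\phi_n\to\hat\phi$ strongly and that $\hat\phi>0$. Since $\langle L_n\eta_n,\eta_n\rangle=0$, we have $\int(W_n+p_n\phi_n^{p_n-1})\hat\eta_n^2=1$. Thus $\hat\eta\ne0$.

From $b_n=0$ we get $\langle\hat\phi,\hat\eta\rangle=0$ and $c_n=\beta_n-2\to0$. Also $m_n=-\langle L_n\eta_n,\phi_n\rangle\le C\|\eta_n\|\|\phi_n\|$. So (2.6) gives $\langle W\hat\phi,\hat\eta\rangle=0$.

By Lemma 8, $\hat\eta$ is nonnegative inside some radius $r_*$ and nonpositive outside it. Orthogonality to $\hat\phi$ forces $0<r_*<\infty$. Since $W$ is strictly decreasing,
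$$0=\int\big(W-W(r_*)\big)\hat\phi\hat\eta>0,$$
a contradiction. ∎

*Proof of Proposition 7.* Take any sequence $p_n\downarrow p_*$ and any couplings $\gamma_n$ with $b_n\ge0$. Let
$$\mathcal A_n=\{v\in H^1_{\rm rad}:\ \delta S(v)\le0,\ \delta P(v)\ge0,\ 0\le\delta M(v)\le m_n\},$$
where the functionals refer to the $n$-th problem. It suffices to prove that, for large $n$,
$$J_n+\delta M\ge0\quad\text{on }\mathcal A_n.\tag{5.1}$$
Indeed, (3.1) then gives $Q-\Gamma\le2\delta S$ on $\mathcal A_n$. For $1<\mu\le\sqrt2$, the solution with data $\mu\phi_n$ stays in $\mathcal A_n\cap\mathcal O^+$. It blows up by Lemma 5.

**The limit functional.** By Lemma 9, $\gamma_n\to0$. So $\phi_n\to U$, the mass-critical ground state without potential. We denote the functionals of this limit problem by $E_*,S_*,P_*$, its linearization by $L_*$, and its nonlinearity by $f_*$. Let $G_1(v)=\int|x|^{-\alpha}|v|^2$.

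By (2.2), $\eta_n\to\frac12\Lambda U$. Then (2.6) and (2.5) give
$$\frac{c_n}{\gamma_n}\to c_*=\frac{(p_*-1)(2-\alpha)\alpha\,G_1(U)}{4M(U)}>0,\qquad\frac{\xi_n}{\gamma_n}\to\xi_*\ \text{ in }H^1.$$
Consequently $B_n/\gamma_n$, $R_n/\gamma_n$ and $J_n/\gamma_n$ have limits $B_*$, $R_*$ and $J_*$, where
$$R_*=\tfrac{c_*}{p_*+1}P_*-\big(1-\tfrac\alpha2\big)G_1,\qquad J_*(v)=R_*(v)-R_*(U)+\langle S_*'(v),B_*v\rangle.$$
At $v=U^\lambda$ the last term vanishes, because $S_*'(U^\lambda)=(1-\lambda^2)U^\lambda$ and $B_*$ is skew-adjoint. Using $M(U)=\frac{p_*-1}{p_*+1}P_*(U)$, we find
$$j(\lambda):=J_*(U^\lambda)=\tfrac{2-\alpha}4G_1(U)\big[\alpha(\lambda^2-1)-2(\lambda^\alpha-1)\big].$$
Thus $j(\lambda)>0$ for $\lambda\ne1$, and $j''(1)>0$.

Suppose now that (5.1) fails along a subsequence, at points $v_n\in\mathcal A_n$. In particular, $J_n(v_n)<0$.

**Step 1. The sequence $v_n$ is bounded.** On $\mathcal A_n$ we have $G_1(v)\le C\|v\|^\alpha$. By (3.4), (3.6) and $c_*>0$, there are $\kappa>0$ and $\vartheta<1$ such that
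$$J_n(v)/\gamma_n\ge\kappa P(v)-C(1+P(v))^\vartheta.$$
Hence $v_n$ is bounded in $H^1$. It follows that $0\le\delta M(v_n)<-J_n(v_n)\le C\gamma_n\to0$.

**Step 2. Up to phases, $v_n\to U$.** We have $M(v_n)\to M(U)$ and $\limsup E_*(v_n)\le0$. Along a subsequence, $P_*(v_n)\to\lambda^2P_*(U)$ with $\lambda\ge1$. The sharp Gagliardo–Nirenberg inequality [W1] gives $E_*(v_n)\to0$, so $T(v_n)\to\lambda^2T(U)$.

We use the standard compactness property of the critical ground state (see [MR]). If $M\to M(U)$, $T\to T(U)$ and $E_*\to0$ along a sequence, then the sequence converges to $U$ in $H^1$ up to translations and phases.

Our functions are even, so the translations tend to zero. Hence $v_n\to U^\lambda$ up to phases. Then $j(\lambda)=\lim J_n(v_n)/\gamma_n\le0$, which forces $\lambda=1$.

**Step 3. The second-order term.** Choose phases so that $(v_n,\phi_n)>0$. Write $v_n=\phi_n+t_nz_n$ with $\|z_n\|=1$ and $0<t_n\to0$. We may assume $z_n\rightharpoonup z$.

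By (3.5), $0\le\delta M(v_n)\le C\gamma_nt_n^2$. With the choice of phases, this gives $(z,U)=0$. From $\delta S(v_n)\le0$ we get $\limsup\langle S_*''(U)z_n,z_n\rangle\le0$.

On radial functions with $(z,U)=0$, the form $S_*''(U)$ is nonnegative and its null space is $\mathbb R\Lambda U$ [W2]. By (C), $z_n\to z=\nu\Lambda U$ strongly, for some real $\nu\ne0$.

Divide (3.2) by $\gamma_nt_n^2$ and pass to the limit. For the middle term, (3.3) bounds the integrand by $C(|z_n|^2+|z_n|^{p_*+1})$. This bound converges in $L^1$, so dominated convergence applies along a subsequence. We obtain
$$\frac{J_n(v_n)}{\gamma_nt_n^2}\to q_*(z):=\tfrac12\langle R_*''(U)z,z\rangle-\tfrac12\langle f_*''(U)(z,z),\xi_*\rangle+\langle S_*''(U)z,B_*z\rangle.$$
The same computation applies to $J_*$ along $U^\lambda=U+(\lambda-1)\Lambda U+o(\lambda-1)$. It gives $q_*(\Lambda U)=\frac12j''(1)>0$. Hence $q_*(z)>0$, contradicting $J_n(v_n)<0$. This proves (5.1). ∎

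## 6. An adapted virial weight in one dimension

Let $N=1$, so that $p-1=2\beta$.

### 6.1. The weighted identity

Let $X$ be odd with $h=X'\in W^{1,\infty}$. Put $A(x)=\int_0^xX$ and $\mathcal Xv=Xv'+\frac12hv$. Define
$$Q_X(v)=\int h|v'|^2+\frac14\int h'(|v|^2)'-\frac\alpha2\int\frac XxW|v|^2-\frac\beta{p+1}\int h|v|^{p+1},$$
where $X/x$ means $h(0)$ at $x=0$.

Integration by parts on each half-line gives $Q_X(v)=\langle S'(v),\mathcal Xv\rangle$ for $v\in\phi+C_c^\infty$. Therefore
$$Q_X(\phi)=0,\qquad Q_X'(\phi)=L\mathcal X\phi.\tag{6.1}$$
For solutions with data in $\Sigma$,
$$\frac d{dt}\int A|u|^2=2\operatorname{Im}\int X\bar uu',\qquad\frac{d^2}{dt^2}\int A|u|^2=4Q_X(u).\tag{6.2}$$

We justify (6.2) at this regularity. The first identity follows by testing the equation with $iu$ times bounded truncations of $A$.

For the second, first let $X\in C_c^\infty$ be odd, with flow $\Phi_\tau$. Then $e^{\tau\mathcal X}v=(\Phi_\tau')^{1/2}v\circ\Phi_\tau$, and $\Phi_\tau(0)=0$. The operator $\mathcal X_\tau=(e^{\tau\mathcal X}-e^{-\tau\mathcal X})/(2\tau)$ is skew-adjoint on $L^2$ and bounded on $H^1$. Hence
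$$\tfrac d{dt}\langle iu,\mathcal X_\tau u\rangle=2\langle E'(u),\mathcal X_\tau u\rangle.$$
Let $\mathfrak e_\tau(v,w)$ be the bilinear form of $T-G$ evaluated at $(e^{\tau\mathcal X}v,e^{\tau\mathcal X}w)$. A change of variables shows that $\mathfrak e_\tau$ is differentiable in $\tau$, in the norm of forms on $H^1$. The quadratic part of $\langle E'(v),\mathcal X_\tau v\rangle$ equals $\frac1{2\tau}(\mathfrak e_\tau-\mathfrak e_0)(e^{-\tau\mathcal X}v,v)$. For the nonlinear part, use $\mathcal X_\tau v\to\mathcal Xv$ in $L^2$.

Thus $\langle E'(v),\mathcal X_\tau v\rangle\to Q_X(v)$, with uniform bounds on bounded subsets of $H^1$. This gives the time-integrated identity. A general $X$ is reached by mollification and cut-off, keeping $X'$ and $X''$ uniformly bounded.

### 6.2. A global inequality

From now on choose
$$X(x)=\frac2{\phi(x)^2}\int_0^x\phi\psi=-\frac2{\phi(x)^2}\int_x^\infty\phi\psi,\qquad\text{so that }\mathcal X\phi=\psi.\tag{6.3}$$

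**Proposition 10.** *Suppose that $b\ge0$, $h\in W^{1,\infty}$, $H:=\sup h>0$, and*
$$\beta(h-2b)\ge2H\quad\text{on }\mathbb R.\tag{6.4}$$
*Then for every $v\in H^1(\mathbb R)$,*
$$Q_X(v)\le2H\,\delta S(v)-\delta M(v)-\tfrac{2\beta b}{p+1}\delta P(v).\tag{6.5}$$
*In particular, the solution with data $\mu\phi$ blows up for every $\mu>1$.*

*Proof.* We use convexity in the density $|v|^2$, as in [BBL], in the form of Picone's identity. Let
$$\mathcal J=2HS-M-\tfrac{2\beta b}{p+1}P-Q_X.$$
By (6.1) and (2.5), $\mathcal J'(\phi)=0$. With $k=\beta(h-2b)-2H\ge0$, we have
$$\mathcal J(v)=\int(H-h)|v'|^2+\frac1{p+1}\int k|v|^{p+1}+\ell(|v|^2),$$
where $\ell$ is linear.

For $v\in C_c^\infty$, subtract $\frac12\langle\mathcal J'(\phi),(|v|^2-\phi^2)/\phi\rangle=0$ from $\delta\mathcal J(v)$. The terms involving $\ell$ cancel, and we get
$$\delta\mathcal J(v)=\int(H-h)\phi^2\Big|\Big(\frac v\phi\Big)'\Big|^2+\int\frac k{p+1}\Big[|v|^{p+1}-\phi^{p+1}-\frac{p+1}2\phi^{p-1}(|v|^2-\phi^2)\Big].$$
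Both integrands are nonnegative. By density, $\delta\mathcal J\ge0$ on $H^1$, which is (6.5).

The solution with data $\mu\phi$ stays in $\mathcal O^+$ and has $\delta M>0$. So $Q_X(u)\le2H\delta S(\mu\phi)<0$. By (6.4), $h>0$, and therefore $A\ge0$. Now (6.2) excludes global existence. ∎

### 6.3. The delta potential

**Proposition 11.** *In case (D) we have $h\in W^{1,\infty}$, $H=1$, $h(x)\to1$ as $|x|\to\infty$, and*
$$\beta(h-2b)-2\ge c\gamma/2>0.$$

*Proof.* The ground state is
$$\phi_\omega^{p-1}=\tfrac{(p+1)\omega}2\operatorname{sech}^2\Big(\beta\sqrt\omega|x|+\operatorname{artanh}\tfrac\gamma{2\sqrt\omega}\Big).$$
Thus $\phi_\omega(0)^{p-1}=\frac{p+1}2(\omega-\gamma^2/4)$. So $\eta(0)>0$, and (2.6) gives $c>0$.

For $\omega=1$ and $x>0$, put $s=-\phi'/\phi$. It increases from $\gamma/2$ to $1$, and
$$s'=\beta(1-s^2)=\tfrac{2\beta}{p+1}\phi^{p-1}.$$
On $x>0$ we have $L\phi'=0$. Hence, by (2.5),
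$$(\psi\phi''-\psi'\phi')'=\phi'L\psi=-\big(\phi^2(1+bs')\big)'.$$
Substituting $\psi=X\phi'+\frac12h\phi$ gives
$$\psi\phi''-\psi'\phi'=\phi^2\big(\tfrac12sh'-s^2h-\tfrac12s'h\big).$$
Integrating from infinity, we obtain
$$sh'=2s^2h+(h-2b)s'-2.\tag{6.6}$$
Using $1=s^2+s'/\beta$ and $c=\beta-2-2\beta b$, we rewrite this as
$$\Big(\frac{\phi^2(1-h)}s\Big)'=-\frac c\beta\,\frac{\phi^2s'}{s^2}.$$
By (6.3), $\phi^2h=2\phi\psi+2s\phi^2X\to0$ at infinity. Since $\phi$ is decreasing,
$$0<1-h=\frac c\beta\,\frac s{\phi^2}\int_x^\infty\frac{\phi^2s'}{s^2}\le\frac c\beta\,s\int_x^\infty\frac{s'}{s^2}=\frac c\beta(1-s).$$
Therefore $h\to1$ and $H=1$. Moreover,
$$\beta(h-2b)-2=c-\beta(1-h)\ge cs\ge c\gamma/2.$$
Finally, $h$ is even and continuous, and $h'$ is bounded by (6.6). ∎

### 6.4. Inverse powers with $\alpha$ close to 1

**Proposition 12.** *Fix $N=1$ and $p>5$ in case (P). If $\alpha$ is sufficiently close to $1$, then every ground state with $b\ge0$ is strongly unstable.*

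*Proof.* Otherwise there is a sequence of counterexamples with $\alpha_n\uparrow1$. Write $W_n=g_n\frac{1-\alpha_n}2|x|^{-\alpha_n}$. The embedding $H^1\subset C^{1/2}$ gives
$$\Big|\tfrac{1-\alpha}2\int|x|^{-\alpha}|v|^2-|v(0)|^2\Big|\le C(1-\alpha)\|v\|^2.$$
Since $-\partial_x^2+1-W_n>0$, we may assume $g_n\to g\in[0,2]$. Then $W_n\to g\delta_0$ in the norm of forms on $H^1$, and (2.4) holds uniformly in $n$.

*The case $g=0$.* Here $G(\phi_n)=o(\|\phi_n\|^2)=o(T(\phi_n))$. By (2.3), $D<0$ for large $n$. So [FO] gives strong instability, a contradiction.

*The case $g=2$.* Testing (G2) with $e^{-|x|}$ and using (2.4) gives $\phi_n\to0$. Hence $L_n\to-\partial_x^2+1-2\delta_0$, which is nonnegative with kernel $\mathbb Re^{-|x|}$. The form of $L_n$ is nonpositive at $\phi_n$, and also at $\psi_n\ne0$ by (2.7). By (C), both normalized sequences converge along a subsequence to nonzero multiples of $e^{-|x|}$. This contradicts $\phi_n\perp\psi_n$.

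*The case $0<g<2$.* By (G2) and (G3), $\phi_n\to\phi$ and $\psi_n\to\psi$ in $H^1$, and $b_n\to b$. The limits belong to case (D) with coupling $g$. We claim that
$$h_n\in W^{1,\infty}\qquad\text{and}\qquad h_n\to h\ \text{ uniformly on }\mathbb R.\tag{6.7}$$
Given (6.7), the strict inequality in Proposition 11 yields (6.4) for large $n$. Proposition 10 then gives the required contradiction.

To prove (6.7), put $s_n=-\phi_n'/\phi_n$ and $\zeta_n=\psi_n/\phi_n$, so that $h_n=2\zeta_n+2s_nX_n$. On each interval $[0,r]$, both $\zeta_n$ and $X_n$ converge uniformly, and $|X_n|\le Cx$. The equation for $\phi_n$ shows that $s_n$ is uniformly bounded there and converges locally uniformly on $(0,r]$. Hence $h_n\to h$ uniformly on $[0,r]$.

For the tail, drop the index and set $\mathcal If(x)=\phi(x)^{-2}\int_x^\infty\phi^2f$. On $x>0$ we have $s'=s^2-1+W+\phi^{p-1}$. Differentiating $\phi^2s'$, $\phi^2\zeta'$, $\phi^2X$ and $\phi^2h$, and integrating from infinity, we obtain
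$$s'=\tfrac{2\beta}{p+1}\phi^{p-1}+\mathcal I|W'|,\qquad\zeta'=-\mathcal I\big[2+2\beta\phi^{p-1}(b-\zeta)\big],$$
$$X=-2\mathcal I\zeta,\qquad h=-2\mathcal I(\zeta'+s'X).$$
In particular $s$ is increasing. So $\phi(t)\le\phi(x)e^{-\kappa(t-x)}$ for $t\ge x\ge1$, with $\kappa>0$ independent of $n$. As $x\to\infty$, the following hold successively and uniformly in $n$:

1. $s'=O(x^{-3/2})$, so $s\to1$ and $\mathcal I1\to\frac12$.
2. $\phi^{p-1}\zeta=\phi^{p-2}\psi\to0$, so $\zeta'\to-1$.
3. $\zeta$ and $X$ are $O(x)$, so $s'X\to0$ and $h\to1$.

This proves the uniform convergence. Finally, $h'=2\zeta'+2sh+2s'X$ is bounded for each $n$, because $s'=O(x^{-\alpha})$ and $X=O(x)$ near $0$. ∎

## 7. Proofs of Theorems 2 and 3

We return to a fixed coupling $\gamma$ and a variable frequency $\omega$.

*Proof of Theorem 2.* Use Proposition 7 in case (a), Proposition 12 in case (b), and Propositions 10 and 11 in case (c). In each case,
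$$m'(\omega)\le0\ \Longrightarrow\ e^{i\omega t}\phi_\omega\text{ is strongly unstable.}\tag{7.1}$$

Suppose that $m'(\omega_1)\le0<m'(\omega_2)$ for some $\omega_1<\omega_2$. Increasing $\omega_1$, we may assume that $m'(\omega_1)=0$ and $m'>0$ on $(\omega_1,\omega_2]$.

The function $d(\omega)=S_\omega(\phi_\omega)=\frac{p-1}{2(p+1)}P(\phi_\omega)$ satisfies $d'=m/2$. Hence $P(\phi_{\omega_1})<P(\phi_{\omega_2})$, and
$$S_{\omega_2}(\phi_{\omega_1})=d(\omega_1)+\tfrac12(\omega_2-\omega_1)m(\omega_1)<d(\omega_2).$$
So $\phi_{\omega_1}$ lies in the open, bounded, invariant set $\mathcal O^-$ associated with $\omega_2$. All nearby solutions are then global, contradicting (7.1).

By Lemma 4, $m'<0$ for large $\omega$. Also $m'>0$ somewhere, since $m\to0$ as $\omega\downarrow\omega_0$. Therefore $\{m'\le0\}=[\omega_c,\infty)$ for some $\omega_c>\omega_0$.

Stability for $\omega<\omega_c$ is the criterion of [GSS], which applies by [F, FOO]. Since $m'(\omega_c)=0$, Lemma 4 gives $D(\omega_c)>0$. ∎

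*Proof of Theorem 3.* The assertion about $\mu\phi_\omega$ follows from Propositions 10 and 11.

For the energy criterion, normalize $\omega_c=1$. Then $b=0$ and $H=1$, so (6.5) becomes
$$Q_X(v)\le2\big(E(v)-E(\phi_{\omega_c})\big)\qquad\text{for all }v\in H^1(\mathbb R).$$
By (6.2), the nonnegative function $\int A|u(t)|^2$ has second derivative at most $8(E(u_0)-E(\phi_{\omega_c}))<0$. Hence the solution is not global. ∎
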